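\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{Exponential weight tails and force chains in the scalar arching model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give rigorous results for the scalar model of a granular pile in which a
fraction $1-\delta$ of the grains may slip and form arches. For uniformly
distributed slip thresholds, the vertical force correlation has the exact length
$\xi_V=1/|\ln(1-\delta/2)|$, and the normalized weights have an exponential tail
whose scale obeys $1/(2|\ln(1-\delta)|)\le\phi\le C/\delta$. Hence
$\phi\sim\xi_V$ as $\xi_V\to\infty$. For zero threshold, the case simulated by
Nicodemi, we prove the same lower bound, and show that a finite fraction of the
load rests on grains whose weight and spacing are at least of order $1/\delta$.
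The upper bound remains open in that case.
\end{abstract}
\maketitle

A pile of grains supports its load through a sparse network of force chains.
Experiments find that the probability of a large contact force decays roughly
exponentially \cite{Liu,Mueth}, and that the measured distribution is sensitive to
the spatial correlations of the network \cite{Miller}. One would like to know how
the length of the chains fixes the size of the largest forces.

In the $q$ model \cite{Liu,Coppersmith} each grain passes random fractions of its
weight to its lower neighbours. Its weight distribution is known exactly for
special laws of the fractions, and in mean field theory for others
\cite{Coppersmith,CBCW}. Its force correlations have also been computed
\cite{exact}. These solutions require the fractions to be independent of the loads.
Claudin and Bouchaud \cite{CB} produced arches by dropping that assumption: a
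strongly sheared grain slips and loses one contact. Nicodemi \cite{Nicodemi} applied
their rule to a fraction $1-\delta$ of the grains. From simulations and a heuristic
count of chains he concluded that the normalized weights follow
\begin{equation}
P(v)\propto v^{\alpha}\exp(-v/\phi),\qquad \phi\sim\xi_V\sim1/\delta ,
\label{fit}
\end{equation}
where $\xi_V$ is the vertical correlation length. Other models with load dependent
transmission have been studied mainly by simulation \cite{Socolar}. To our
knowledge no bound on $\phi$ has been proved for the arching model, whose recursion
is nonlinear and whose stationary state is unknown.

In this paper we prove a lower bound on $\phi$ for Nicodemi's model. When the slip
threshold, which he set to zero, varies uniformly from grain to grain, we also prove
an upper bound of the same order and compute the correlations exactly. No mean field
or continuum approximation is made.

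The grains occupy the sites $(i,h)$ with depth $h\ge1$ and $i+h$ even, in a pile of
infinite width. (A periodic pile wider than twice its depth has the same single
grain statistics.) A grain carries the weight $w=a+b+1$ and sends a fraction $q$ of
it to the right, so that
\begin{equation}
a(i,h)=[qw](i-1,h-1),\qquad b(i,h)=[(1-q)w](i+1,h-1),
\label{model}
\end{equation}
with $a=b=0$ in the first row. Each grain is ``normal'' with probability $\delta$,
and has a threshold $R\in[0,1)$ and a number $U$ uniform in $[0,1]$. All these
variables are independent. With $x=(a-b)/w$ and $\theta$ the step function,
\begin{equation}
q=\begin{cases}\theta(x)&\text{if the grain is not normal and }|x|>R,\\
U&\text{otherwise.}\end{cases}
\label{slip}
\end{equation}
In the first case we say that the grain slips. We assume that the common law of the
thresholds obeys ${\rm Prob}(R\ge1-y)\le Ky$ for some $K\ge1$ and all $y\ge0$. This
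covers the choice $R=0$ of ref.~\cite{Nicodemi}, every fixed $R<1$, and $R$ uniform
in $[0,1]$.

Put $\kappa=1-\delta$, and let $j=a-b$ and $J=(2q-1)w$ be the horizontal forces
entering and leaving a grain. We write $\lan\cdot\ran_t$ for the average conditioned
on the rows above row $t$. Under this conditioning $w$ and $j$ are fixed in row $t$,
and its $J$'s are independent. If $R$ is uniform, a grain slips with probability
$\kappa|x|$, and so
\begin{equation}
\lan J\ran_t=\kappa j .
\label{bal}
\end{equation}
The grains that are not normal then transmit the horizontal force on average. We
call {\em balanced} any rule for these grains that satisfies eq.~(\ref{bal}) and
this conditional independence.

Conservation and symmetry give $\lan w\ran=h$ and $\lan a\ran=\lan b\ran=(h-1)/2$.
Let $v=w/h$. We describe the tail by the fraction of the load resting on grains with
$v>z$,
\[
Q_h(z)=\lan v\,{\bf 1}_{v>z}\ran ,\qquad Q(z)=\limsup_{h\to\infty}Q_h(z),
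\]
and let $\phi$ denote any limit point of $z/|\ln Q(z)|$ as $z\to\infty$. This
agrees with eq.~(\ref{fit}) and does not presuppose that a limit $P(v)$ exists.
Below, $C$ and $c$ are positive absolute constants that may change from line to
line. We prove four statements.

(A) {\em For every threshold law as above, $0<\delta<1$ and $z\ge1$, with
$\ell=\lceil2z\rceil+10$,}
\begin{equation}
Q(z)\ge\kappa^{\ell}\,\ell^{-2}\,(\delta/\ell^{2})^{8K(1+3\ln\ell)} .
\label{lower}
\end{equation}

(B) {\em For every balanced rule, $0<\delta\le1$, every depth $h$, every integer
$n\ge1$ and every $z\ge0$,}
\begin{equation}
\lan v^n\ran\le\delta\,(Cn/\delta)^n,\qquad Q_h(z)\le C\exp(-c\,\delta z).
\label{upper}
\end{equation}

(C) {\em For uniform thresholds, average the covariances of $v$ over the rows
$h\le H$ and take any limit point as $H\to\infty$. Then distinct grains of a row are
uncorrelated, and the normalized correlation at distance $s\ge1$ along a diagonal
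and the variance satisfy}
\begin{equation}
C_V(s)=\frac12\Big(1-\frac\delta2\Big)^{s-1},\qquad
\frac1{2\delta}\le{\rm Var}\,v\le\frac1\delta-\frac12 .
\label{corr}
\end{equation}

(D) {\em For $R=0$ and $0<\delta<1$, the grains with $v>c/\delta$ carry at least one
eighth of the load:}
\begin{equation}
\liminf_{h\to\infty}\ \frac{2}{h^2}\sum_{t\le h}t\,Q_t(c/\delta)\ge\frac18 .
\label{conc}
\end{equation}

For uniform thresholds, (A), (B) and (C) together give
\begin{equation}
\frac1{2|\ln(1-\delta)|}\le\phi\le\frac C\delta,\qquad
\xi_V=\frac1{|\ln(1-\delta/2)|},
\label{main}
\end{equation}
so that $\phi/\xi_V$ stays between two positive constants as $\delta\to0$.

\medskip
We begin with (A). As in the heuristic argument of ref.~\cite{Nicodemi}, we use a
straight arch of $\ell$ grains, at a cost $\kappa^\ell$. We must find the load it
collects and keep it from being deflected by a heavier arch.

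Number by $k=1,\dots,\ell$ consecutive grains of a diagonal that runs down to the
right and ends in row $h$. The loads $b_k$ depend only on grains strictly to the
right of the diagonal. They are therefore independent of the random variables
attached to it. Put $c_k=b_k+1$ and $Y=\sum_kc_k/h$. For large $h$ we have
$\lan Y\ran\ge\ell/2-1$.

We may assume $Q(z)<\ell^{-2}$, since otherwise eq.~(\ref{lower}) holds. If
$Y>\ell^2$, the largest $c_k$ is at least $Yh/\ell>zh$. Hence
$Y{\bf 1}_{Y>\ell^2}\le\ell\sum_kv_k{\bf 1}_{v_k>z}$, and the mean of the right side
is at most $1$ for large $h$. Thus $\lan Y{\bf 1}_{Y\le\ell^2}\ran\ge\ell/2-2$, which
implies
\begin{equation}
{\rm Prob}(\ell/2-3\le Y\le\ell^2)\ge\ell^{-2}.
\label{event}
\end{equation}

Fix the $b_k$ in this event, and let $k_0$ be the first index with $c_k\ge h/\ell$.
For $k\ge k_0$ put $S_k=c_{k_0}+\dots+c_k$ and $y_k=c_k/S_k$. Then
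\[
S_\ell\ge(Y-1)h,\qquad \sum_ky_k\le1+\ln(S_\ell/c_{k_0})\le1+3\ln\ell .
\]
We require $q_k\ge1-\ell^{-2}$ for all $k\ge k_0$. If this holds before grain $k$,
then $w_k\ge(1-1/\ell)S_k$, and so $1-x_k=(2b_k+1)/w_k\le4y_k$. When $y_k\le1/(8K)$,
grain $k$ slips to the right with conditional probability at least
$\kappa(1-4Ky_k)\ge\kappa\exp(-8Ky_k)$. When $y_k>1/(8K)$, we use instead that it is
normal with $U\ge1-\ell^{-2}$ with probability $\delta/\ell^2$. In both cases the
requirement has conditional probability at least $\kappa(\delta/\ell^2)^{8Ky_k}$. If
it is met throughout, the last grain has $v\ge(1-1/\ell)(\ell/2-4)>z$. Multiplying
these probabilities and using eq.~(\ref{event}) proves (A).

\medskip
We now turn to (B). We shall show that the total weight on a stretch of about
$n/\delta$ grains has an $n$th moment norm comparable to its mean. The fluctuations
of this total are driven by the noise $\eta=J-\kappa j$. The noise is in turn bounded
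by such totals, and the two estimates close.

Write $\|X\|_p=\lan|X|^p\ran^{1/p}$. We use the Rosenthal--Burkholder inequality in
the form due to Hitczenko and Pinelis \cite{Pinelis}: for martingale differences
$d_k$ with conditional variances $\sigma_k^2$, and $p\ge2$,
\begin{equation}
\Big\|\sum_kd_k\Big\|_p\le C\sqrt p\,\Big\|\Big(\sum_k\sigma_k^2\Big)^{1/2}\Big\|_p
+Cp\,\big\|\max_k|d_k|\big\|_p .
\label{RB}
\end{equation}
By eq.~(\ref{bal}), $\lan\eta\ran_t=0$, and clearly $|\eta|\le2w$. Define for each
grain
\[
\gamma=\lan w^2-J^2\ran_t+\kappa(w^2-j^2)\ge0 .
\]
The chance of being normal alone gives
$\lan w^2-J^2\ran_t\ge2\delta w^2/3\ge(1-\kappa^2)w^2/3$. Therefore
\begin{equation}
\lan\eta^2\ran_t=(1-\kappa^2)w^2+\kappa^2(w^2-j^2)-\lan w^2-J^2\ran_t\le2\gamma .
\label{noise}
\end{equation}

Fix $h$ and $n\ge4$. Let $r=\lceil\Gamma n/\delta\rceil$ and
$\tau=\lceil\delta r^2\rceil\le2\delta r^2$, where the absolute constant $\Gamma\ge1$
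will be chosen at the end. Until then no constant depends on $\Gamma$. Put
\[
B=rh+\max_{t\le h}\ \max_I\ \Big\|\sum_{i\in I}w(i,t)\Big\|_n ,
\]
where $I$ runs over intervals of $r$ columns. This is finite because $w\le h^2$. A
{\em box} consists of $r$ consecutive columns and at most $\tau$ consecutive rows
$t_0\le t\le t_1$, with $t_1\le h$. Translate a given box into $|i|\le r$ and set
\[
M=rh+\max_{t_0\le t\le t_1}\sum_{|i|\le6r}w(i,t).
\]
We claim that
\begin{equation}
\|M\|_n\le CB,\qquad\Big\|\sum_{\rm box}\gamma\Big\|_{n/2}\le C\,\delta r\,B^2 .
\label{local}
\end{equation}

For the first bound, note that the mean load which a grain sends to the right is
$\frac{1+\kappa}2(a+\frac12)+\frac{1-\kappa}2(b+\frac12)$. Mean loads thus move like
a persistent random walk whose steps $\pm1$ have correlation $\kappa^{s}$ at lag $s$.
Its mean square displacement in at most $\tau$ steps is at most
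$2\tau/\delta\le4r^2$. Chebyshev's inequality gives
\[
\Big\lan\sum_{|i|\le10r}w(i,t_1)\Big\ran_t\ge\frac34\sum_{|i|\le6r}w(i,t).
\]
The left side is a martingale in $t$, so Doob's maximal inequality yields
$\|M\|_n\le CB$.

For the second bound we use a quadratic functional of the kind introduced by Bony
for one dimensional kinetic equations \cite{Bony}. Fix $1\le m\le r$. For $i+t$ odd,
let $D(i,t)$ be the sum of $w-t$ over the $m$ grains of row $t$ between columns $i$
and $i+2m$, with $D(i,0)=0$. Take a grain $(i,t)$, and mark with a prime the
quantities of the grain $(i+2m,t)$. With $\mu=[D(i-1,t)+D(i+1,t)]/2$,
eq.~(\ref{model}) gives
\[
D(i\pm1,t)=\mu\pm\frac{w'-w}2,\qquad D(i,t+1)=\mu+\frac{J-J'}2,\qquad
D(i,t-1)=\mu-\frac{j-j'}2 .
\]
Consequently
\begin{align*}
\Delta&\equiv D(i,t+1)^2+\kappa D(i,t-1)^2
-\tfrac{1+\kappa}2\big[D(i-1,t)^2+D(i+1,t)^2\big]\\
&=\mu(\eta-\eta')+\tfrac14\big[(J-J')^2+\kappa(j-j')^2-(1+\kappa)(w-w')^2\big].
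\end{align*}
The conditional mean of this is
$-(\gamma+\gamma')/4+(1+\kappa)(ww'-\kappa jj')/2$. Since $|j|\le w$,
\begin{equation}
\tfrac14(\gamma+\gamma')\le2ww'-\Delta+d,\qquad
d=D(i,t+1)^2-\lan D(i,t+1)^2\ran_t .
\label{vertex}
\end{equation}

Let $\psi(i)=\min\{1,(2-|i|/r)_+\}$. Multiply eq.~(\ref{vertex}) by $\psi(i)$, sum
over the grains of the rows $t_0,\dots,t_1$, and average over $m=1,\dots,r$. The left
side becomes $V/4$, where
\[
V=\sum_{i,t}\Psi(i)\gamma(i,t),\qquad \Psi(i)=\psi(i)+\frac1r\sum_m\psi(i-2m)\le2 .
\]
In particular $V\ge\sum_{\rm box}\gamma$. Every $D$ that occurs is a part of the load
of row $t$ in $|i|\le6r$, minus a number between $0$ and $rh$. Hence $|D|\le M$. We
bound the three terms on the right in turn.

The term $2ww'$ contributes at most $2M^2/r$ per row, because of the average over
$m$.

The term $\Delta$ telescopes. Put $W_t=\sum_i\psi(i)D(i,t)^2$ and
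$\A\psi(i)=[\psi(i+1)+\psi(i-1)]/2$. Since $\sum_i|\A\psi-\psi|\le2/r$,
\[
\sum_i\psi\Delta=(W_{t+1}-\kappa W_t)-(W_t-\kappa W_{t-1})+O(M^2/r).
\]
Each $W$ is at most $CrM^2$. Also $|W_{t\pm1}-W_t|\le CM^2$ for $t_0\le t\le t_1$,
because $|D(i,t\pm1)-D(i-1,t)|\le w+w'$ and $\psi$ has total variation $2$. The two
boundary terms are therefore at most $C(1+\delta r)M^2$ in size. As
$\tau/r\le2\delta r$ and $\delta r\ge4$, the terms $2ww'$ and $-\Delta$ together
contribute at most $C\delta rM^2$.

The term $d$ gives a martingale with one increment per row. This increment is at
most $4M^2$ in size, since $D(i,t+1)$ ranges over an interval of length $w+w'$. It is
a function of the conditionally independent variables $J(i,t)$, with Lipschitz
constant at most $M\Psi(i)$ in $J(i,t)$. By the Efron--Stein inequality \cite{ES} and
eq.~(\ref{noise}), its conditional variance is at most $4M^2\sum_i\Psi\gamma$. These
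variances add up to at most $4M^2V$.

Apply eq.~(\ref{RB}) with $p=n/2$, and then the Cauchy--Schwarz inequality. We obtain
\[
\|V\|_{n/2}\le C\delta rB^2+C\sqrt n\,B\,\|V\|_{n/2}^{1/2}+CnB^2 .
\]
Since $V$ is bounded and $n\le\delta r$, this proves eq.~(\ref{local}).

We next express the weights through the noise. With
$\nabla g(i)=[g(i+1)-g(i-1)]/2$, eq.~(\ref{model}) reads
$w_{t+1}=1+\A w_t-\nabla J_t$ and $j_{t+1}=\A J_t-\nabla w_t$. For a balanced rule
this is a lattice telegraph equation with noise. (Telegraph equations were proposed
for the mean stress in ref.~\cite{Kenkre}.) Given summable functions $F_0$ and $G_0$,
define
\begin{equation}
F_{s+1}=\A F_s+\nabla G_s,\qquad N_{s+1}=\nabla F_s+\A G_s,\qquad
G_{s+1}=\kappa N_{s+1}.
\label{dual}
\end{equation}
For a final row $T$ put $Z_t=\sum_i(F_{T-t}w_t+G_{T-t}j_t)$, summed over the grains
of row $t$. Summation by parts shows that $Z_{t+1}-Z_t$ is a constant plus
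$\sum_iN_{T-t}\,\eta_t$. Hence
\begin{equation}
Z_T-\lan Z_T\ran=\sum_{s=1}^{T-1}\sum_iN_s(i)\,\eta(i,T-s).
\label{rep}
\end{equation}
At wave number $k$, the map $(F_s,G_s)\mapsto(F_{s+1},G_{s+1})$ has eigenvalues
$\lambda_\pm$, the roots of
\begin{equation}
\lambda^2-(1+\kappa)\lambda\cos k+\kappa=0 .
\label{eig}
\end{equation}

Take $T\le h$, $G_0=N_0=0$ and $F_0(i)=(\sin y/y)^2$ with $y=(i-i_0)/2r$. Then
$F_0\ge1/2$ for $|i-i_0|\le r$, and the Fourier transform has modulus
$|\hat F_0(k)|=2\pi r(1-r|k|)_+$. Equation~(\ref{dual}) gives
\[
\hat N_s={\rm i}\,\hat F_0\,\sin k\
\frac{\lambda_+^s-\lambda_-^s}{\lambda_+-\lambda_-}.
\]
Only $|k|\le1/r\le\delta/4$ occurs. There
$(\lambda_+-\lambda_-)^2=\delta^2-(1+\kappa)^2\sin^2k$ lies between $\delta^2/4$ and
$\delta^2$, so the roots are real and $0<\lambda_+\le1$. From
$\lambda_+\lambda_-=\kappa$ and $(1-\lambda_+)(1-\lambda_-)=(1+\kappa)(1-\cos k)$ we
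find
\[
\delta/2\le1-\lambda_-\le\delta,\qquad k^2/(3\delta)\le1-\lambda_+\le2k^2/\delta .
\]
It follows that
\begin{equation}
|\hat N_{s+1}-\hat N_s|\le\frac{Cr|k|}\delta
\Big[\frac{k^2}\delta\,e^{-sk^2/3\delta}+\delta\,e^{-s\delta/2}\Big].
\label{four}
\end{equation}

Partition the columns into intervals $I$ of length $r$, and define the norm
$|g|_*=(\sum_I\max_Ig^2)^{1/2}$. On each interval,
$\max|g|\le r^{-1}\sum|g|+\sum|g(i+1)-g(i)|$. If $\hat g$ is supported in
$|k|\le1/r$, the Cauchy--Schwarz inequality and Parseval's identity then give
$|g|_*^2\le(4/r)\sum_ig^2$. Integrating the square of eq.~(\ref{four}) we get
\[
|N_{s+1}-N_s|_*\le\frac C{\delta r}
\Big[\frac1\tau\Big(1+\frac s\tau\Big)^{-7/4}+\delta\,e^{-s\delta/2}\Big].
\]
Now $N_s\to0$ as $s\to\infty$, and $\tau\delta\ge1$. Summing over $s\ge u\tau$
therefore gives
\[
\Big|\sup_{s\ge u\tau}|N_s|\,\Big|_*\le\frac C{\delta r}(1+u)^{-3/4},
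\qquad u=0,1,\dots
\]
Cover the pile above row $T$ with the boxes $I\times\{u\tau\le s<(u+1)\tau\}$. Since
$\sum_u(1+u)^{-3/2}$ converges,
\begin{equation}
\nu^2\equiv\sum_{\rm boxes}\max_{\rm box}N^2\le C/(\delta r)^{2}.
\label{nu}
\end{equation}

We can now close the estimate. Apply eq.~(\ref{RB}) with $p=n$ to eq.~(\ref{rep}),
revealing the grains one at a time, row after row. The sum converges absolutely, so
it may first be truncated to finitely many columns. By eqs.~(\ref{noise}) and
(\ref{local}) and the triangle inequality, the sum of the conditional variances has
$\|\cdot\|_{n/2}$ at most $C\nu^2\delta rB^2$. Since $|\eta|\le2M$ in each box,
\[
\big\|\max|N\eta|\big\|_n\le CB\Big(\sum_{\rm boxes}\max_{\rm box}|N|^n\Big)^{1/n}
\le C\nu B .
\]
With eq.~(\ref{nu}) this yields
\[
\|Z_T-\lan Z_T\ran\|_n\le C\nu\big(\sqrt{n\delta r}+n\big)B\le CB/\sqrt\Gamma .
\]
The weight on the columns $|i-i_0|\le r$ of row $T$ is at most $2Z_T$, and
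$\lan Z_T\ran\le2\pi rh$. As $i_0$ and $T\le h$ are arbitrary,
$B\le(1+4\pi)rh+CB/\sqrt\Gamma$. Choosing $\Gamma$ large gives $B\le Crh$.

An interval $I$ holds at least $r/3$ grains of a row, and
$\sum_Iw^n\le(\sum_Iw)^n$. Hence $\lan v^n\ran\le3(Cr)^n/r$, which is the first bound
in eq.~(\ref{upper}). For $n<4$ the same step applies with the $r$ and $B$ of $n=4$.
Expanding the exponential now gives $\lan v\exp(c\delta v)\ran\le C$, and the second
bound follows. This completes the proof of (B).

\medskip
The correlations in (C) come from the same representation. Let $F_0$ and $G_0$ be
supported on finitely many grains of row $T$. The map
$(F_s,G_s)\mapsto(F_{s+1},N_{s+1})$ preserves the sum of squares. Both roots of
eq.~(\ref{eig}) lie inside the unit circle when $|\cos k|<1$, so
$\sum_i(F_s^2+G_s^2)\to0$ by dominated convergence. Telescoping gives
\[
(1-\kappa^2)\sum_{s\ge1}\sum_iN_s^2=\sum_i(F_0^2+G_0^2).
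\]
The $\eta$'s are uncorrelated, and $\lan\eta^2\ran/h^2$ is bounded in $h$ by (B). Let
a bar denote the average of $\lan\cdot\ran$ over depth, along a subsequence for which
it converges, and put $\chi=\overline{\eta^2/h^2}/(1-\kappa^2)$. By eq.~(\ref{rep}),
the averaged variance of $Z_T/T$ is $\chi\sum_i(F_0^2+G_0^2)$. Thus all the variables
$w/h$ and $j/h$ of a row are uncorrelated in this average, and each has variance
$\chi$.

Now take $G_0=0$ and let $F_0$ be the indicator of column $i$. Then
$\lan w(i,T)\ran_{T-s}$ equals $Z_{T-s}$ up to a constant, and so $C_V(s)=F_s(i-s)$.
On this edge of the support, eq.~(\ref{dual}) reduces to
$F_{s+1}=N_{s+1}=(F_s+G_s)/2$. This gives the first formula in eq.~(\ref{corr}). It
has the shape reported for $R=0$ in ref.~\cite{Nicodemi}: a drop to $1/2$ at the
first step, followed by an exponential decay.

For the variance, we have $\overline{v^2}=1+\chi$, $\overline{j^2/h^2}=\chi$ and
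$\overline{J^2/h^2}=\kappa^2\chi+(1-\kappa^2)\chi=\chi$. Every balanced rule
therefore obeys the sum rules
\begin{equation}
\overline{v^2(1-x^2)}=1,\qquad\overline{4q(1-q)v^2}=1 .
\end{equation}
For uniform thresholds $\lan4q(1-q)\ran_t=\frac23[\delta+\kappa(1-|x|)]$. Since
$(1-x^2)/2\le1-|x|\le1-x^2$, the sum rules give
$3/2-\kappa\le\delta\,\overline{v^2}\le3/2-\kappa/2$. This proves (C).

\medskip
The rule $R=0$ is not balanced, and (D) needs a different argument. Normal grains
turn back half of the load that reaches them. We show that slipping grains cannot
deflect all of this reflected load, so that a part of it starts long arches. Error
terms below refer to $h\to\infty$ at fixed $\delta$.

Ties $a=b>0$ have probability zero. Indeed, if $a>0$, go up the diagonal along which
$a$ arrives to the nearest grain that did not slip. Then $a$ equals that grain's $Uw$
plus the terms $b+1$ of the grains in between. Each of the finitely many possible
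expressions of this form equals $b$ with probability zero, because $U$ is independent
of the other terms and of $b$. So a grain that is not normal slips unless $w=1$.

Let $\Phi(y)=y\ln y$. Concavity of the binary entropy gives
$\Phi(w)-\Phi(a)-\Phi(b)\ge2\ln2\,\min(a,b)$. A uniform splitting lowers the sum of
$\Phi$ by $w/2$ on average, and a slip leaves it unchanged. From row $t$ to row $t+1$,
therefore, $\lan\Phi(a)+\Phi(b)\ran$ grows by at least
$2\ln2\,\lan\min(a,b)\ran-(\delta t+1)/2$. It starts at zero, and is at most
$2h\ln h$ in row $h+1$ because $w\le h^2$. Hence
\begin{equation}
\sum_{t\le h}\lan\min(a,b)\ran\le\frac{\delta h^2}{8\ln2}+o(h^2),
\label{budget}
\end{equation}
where the sum takes one grain from each row.

To each normal grain $g$ assign the reflected load $qb$. Summed over rows in the same
way, its mean is $\delta h^2/8+O(h)$. Let $g'$ be the next normal grain on the
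diagonal running down to the right from $g$, at distance $L$. Let $b_0,b_1,\dots$ be
the loads $b$ along this diagonal, starting at $g$. As before, they are independent
of the variables attached to the diagonal. Put $\epsilon=10^{-3}$ and
$\ell=\lceil\epsilon/\delta\rceil$. We discard $g$ in three cases.

First, we discard it if $g'$ lies below row $h$. This removes a mean load $O(h)$.
Second, we discard it if $q<\epsilon$ or $L<\ell$. Each event has probability at most
$\epsilon$, so this removes at most $\epsilon\delta h^2/2$. Third, we discard it if
$b_0+\dots+b_\ell\le\epsilon^2h/\delta$. In a block of $\ell$ consecutive grains of
the diagonal, those satisfying this inequality have a total $b$ of at most
$\epsilon^2h/\delta$, since they all appear in the sum belonging to the first of
them. There are at most $h/\ell+1$ blocks, and each grain is normal with probability
$\delta$. This case therefore removes at most $\epsilon\delta h^2+O(h)$.

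For a remaining $g$ there are two possibilities. The first is that some grain between
$g$ and $g'$ slips to the left. The first such grain then has $\min(a,b)=a\ge qb_0$.
The second is that all of them slip to the right. Then $g'$ receives $a\ge qb_0$, and
its weight is at least $\epsilon(b_0+\dots+b_\ell)>\epsilon^3h/\delta$.

Repeat the construction in mirror image. Each slipping grain is used at most once,
and each of the two inputs of a normal grain is used at most once. By translation
invariance, the loads of the first kind are bounded by eq.~(\ref{budget}). Those of
the second kind are bounded by the load on normal grains with $v>\epsilon^3/\delta$.
Thus
\[
\delta\sum_{t\le h}t\,Q_t(\epsilon^3/\delta)\ge
\delta h^2\Big(\frac14-\frac1{8\ln2}-3\epsilon\Big)-o(h^2).
\]
The bracket exceeds $1/16$, which proves (D).

Since $\lan v\ran=1$, the grains in eq.~(\ref{conc}) form a fraction at most
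$\delta/c$ of each row. Their mean horizontal distance is thus at least of order
$1/\delta$. The shorter length $\xi_H\sim\delta^{-1/2}$, fitted in
ref.~\cite{Nicodemi} to the horizontal correlations, cannot be the spacing of these
chains as $\delta\to0$.

\medskip
We finally consider the exponent $\alpha$. For $0<\delta<1$ and any of our threshold
laws, a limit $P(v)$, if it exists, has an atom at $v=0$. Suppose it has none. Then
there is $\epsilon>0$ such that, at large depth and with probability at least $1/2$,
a grain has $v>\epsilon$ while its two neighbours in the row have $v\le8$. With a
further probability independent of $h$, the three grains are normal, the middle one
has $1/3<q<2/3$, and the outer ones pass inwards so little that both grains under the
middle one have $|x|\ge1-1/(2K)$, directed outwards. Both then slip with probability
at least $\kappa^2/4$. The grain two rows under the middle one is left with $w=1$.
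This has probability bounded below in $h$, a contradiction.

Equation~(\ref{fit}) can therefore only be a fit at small $v$, in line with the
deviations noted in ref.~\cite{Nicodemi}. If it is matched to the mean and variance
for uniform thresholds, then $\alpha+1=1/{\rm Var}\,v$, and eq.~(\ref{corr}) gives
$2\delta/(2-\delta)\le\alpha+1\le2\delta$. This effective exponent goes from $1$ at
$\delta=1$ to exactly $-1$ as $\delta\to0$.

In conclusion, the relation $\phi\sim\xi_V$ holds rigorously in the arching model
with uniform thresholds. The exponential upper bound is uniform in depth and needs
only that horizontal forces be transmitted on average. For zero threshold we have
shown that fluctuations are at least as large as predicted in ref.~\cite{Nicodemi}.
We have not proved the upper bound in that case, where eq.~(\ref{bal}) fails. The
convergence of $P(v)$ with depth, and the power law seen at $\delta=0$, also remain
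open.

With depth read as time, the model describes ballistic aggregation with
fragmentation and injection, a relative of the mass transport models of
ref.~\cite{mass}. The proof of (B) uses no knowledge of a stationary state, and may
be useful for other such models whose mean current is linear in the masses.

\end{document}
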